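\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[The planar non-spectral problem is undecidable]{The non-spectral problem for planar self-affine measures is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-affine measure, orthogonal exponentials, mask polynomial, Hilbert's tenth problem.}
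\subjclass[2020]{Primary 28A80; Secondary 42C05, 03D35, 11D61.}

\begin{abstract}
Let $\mu_{M,D}$ be the self-affine measure of an expanding matrix $M\in M_2(\Z)$ and a finite set $D\subset\Z^2$. The non-spectral problem asks for the maximal number $n^*(\mu_{M,D})$ of mutually orthogonal exponentials in $L^2(\mu_{M,D})$. We prove that no algorithm computes this number. More precisely, let $M$ be non-diagonalizable and let $S$ be a nonempty recursively enumerable set. Then there are an integer $k$ and a computable sequence of digit sets $D_N$, all of the same cardinality, such that $n^*(\mu_{M,D_N})=k$ for $N\in S$ and $n^*(\mu_{M,D_N})=k-1$ for $N\notin S$. On the line the number is computable, so the plane is the first dimension in which the problem is unsolvable.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $M\in M_n(\Z)$ be expanding, so that every eigenvalue has modulus greater than $1$, and let $D\subset\Z^n$ be finite and nonempty. By Hutchinson's theorem \cite{Hu}, the maps $\phi_d(x)=M^{-1}(x+d)$ determine a unique compactly supported probability measure satisfying
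\begin{equation}\label{eq1.1}
\mu_{M,D}=\frac1{\#D}\sum_{d\in D}\mu_{M,D}\circ\phi_d^{-1}.
\end{equation}
This is the \emph{self-affine measure} of the pair $(M,D)$.

Write $e(t)=e^{2\pi it}$. A probability measure $\mu$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis of exponentials $e(\langle\lambda,x\rangle)$. The subject goes back to Fuglede \cite{Fu}. Jorgensen and Pedersen \cite{JP} found that the quarter Cantor measure is spectral, while the middle-third Cantor measure has no three orthogonal exponentials. Their second example leads to the \emph{non-spectral problem} \cite{DJ,Li1}: how many mutually orthogonal exponentials does $L^2(\mu_{M,D})$ contain?

Most of the known answers are planar. For
\begin{equation}\label{eq1.2}
M=\begin{bmatrix}2&1\\0&2\end{bmatrix}
\end{equation}
and the digits $(0,0)^t,(1,0)^t,(0,1)^t$, Dutkay and Jorgensen \cite{DJ} gave the bound $7$, and Li \cite{Li1} showed that the exact number is $3$. Liu, Dong and Li \cite{LDL} treated digit sets whose mask polynomial has a nonempty zero set contained in $\frac1p\Z^2$. When $\gcd(\det M,p)=1$ they obtained the bound $p^2$, and for $p=2,3$ they determined the exact number from the residue of $M$ modulo $p$. Chen and Liu \cite{CL} found the exact number for three non-collinear digits when $3\nmid\det M$. Recently Wang and Tang \cite{WT} proved that, if the mask has finitely many zeros modulo $\Z^n$, the number is finite exactly when $\hat\mu_{M,D}$ has no integer zero. They also showed that a line of zeros can give infinitely many orthogonal exponentials, without any integer zero, when $M$ is a Jordan block.

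Each of the exact results is a finite rule that covers a family of digit sets, and one would like a rule that covers them all. We show that there is none, even for the single matrix \eqref{eq1.2}.

\begin{thm}\label{th1.1}
Let $M\in M_2(\Z)$ be expanding and not diagonalizable over $\C$. Then there is an integer $k$ such that no algorithm can decide, given a finite set $D\subset\Z^2$, whether $L^2(\mu_{M,D})$ contains $k$ mutually orthogonal exponentials.
\end{thm}

The proof gives more. To state the full result we use the invariant of \cite{LDL}.

\begin{de}\label{de1.2}
Let $n^*(\mu)\in\{1,2,\dots,\infty\}$ be the supremum of the cardinalities of the orthogonal sets of exponentials in $L^2(\mu)$.
\end{de}

Recall that a set of positive integers is \emph{recursively enumerable} if some algorithm lists its elements.

\begin{thm}\label{th1.3}
Let $M$ be as in Theorem \ref{th1.1} and let $S$ be a nonempty recursively enumerable set of positive integers. Then there are an integer $k$ and an algorithm producing digit sets $D_1,D_2,\ldots\subset\Z^2$, all of the same cardinality, such that
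\[
n^*(\mu_{M,D_N})=\begin{cases}k,&\text{if }N\in S,\\ k-1,&\text{if }N\notin S.\end{cases}
\]
\end{thm}

Theorem \ref{th1.1} follows by taking an undecidable $S$. Note that every measure in Theorem \ref{th1.3} has only finitely many orthogonal exponentials, and that their maximal number is known in advance to within one. The dimension cannot be lowered.

\begin{thm}\label{th1.4}
There is an algorithm which computes $n^*(\mu_{M,D})$ from an integer $M$ with $|M|\ge2$ and a finite set $D\subset\Z$.
\end{thm}

The idea behind Theorem \ref{th1.3} is as follows. As in the example of \cite{WT}, a line of zeros that is not invariant under a Jordan block has a different slope at every level $j$. Two frequencies that are orthogonal through this line differ by a vector $(x,y)$ with $y-jx=b^j\gamma$, where $\pm b$ is the eigenvalue and $\gamma$ belongs to a fixed set, which we take to be irrational. We design $D$ so that the irrational parts of a largest orthogonal set draw a prescribed configuration of lines with integer slopes. This imposes linear equations on integers. The rational parts draw the same configuration a second time, with the same slopes, up to errors that are $p$-adically very small. We force the two drawings to be dissimilar. This is possible only when certain triples of lines are concurrent, and concurrency expresses multiplication. Matiyasevich's theorem \cite{Ma} then applies. Drawings with prescribed slopes are the parallel redrawings of rigidity theory \cite{Wh}, and the encoding of arithmetic by incidences goes back to von Staudt. Sums of digit sets were used to combine zero sets in \cite[Section 4]{LDL}.

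Section 2 prepares three digit sets, a bound for orthogonality through the moving line, and the configuration. The theorems are proved in Section 3. Section 4 treats higher dimensions and returns to the matrix \eqref{eq1.2}.

\section{\bf Preliminaries}

For a finite set $E\subset\R^n$ let $m_E(\xi)=\frac1{\#E}\sum_{d\in E}e(\langle d,\xi\rangle)$ be its mask. We write $\cZ(f)$ for the zero set of $f$ and $M^*$ for the transpose of $M$. The product formula $\hat\mu_{M,D}(\xi)=\prod_{j\ge1}m_D(M^{*-j}\xi)$ gives
\begin{equation}\label{eq2.1}
\cZ(\hat\mu_{M,D})=\bigcup_{j\ge1}M^{*j}\cZ(m_D).
\end{equation}
For a symmetric set $\cO\subset\R^n\setminus\{0\}$, a finite set $\Lambda$ is an \emph{$\cO$-clique} if $(\Lambda-\Lambda)\setminus\{0\}\subset\cO$. Let $\omega(\cO)$ be the supremum of the sizes of the $\cO$-cliques. Then $n^*(\mu_{M,D})=\omega(\cZ(\hat\mu_{M,D}))$.

Until the proof of Theorem \ref{th1.4}, $M$ is as in Theorem \ref{th1.1}. Its double eigenvalue is $\pm b$ for an integer $b\ge2$, and we fix a prime $p\mid b$. There is $V\in GL_2(\Q)$ with $VM^*V^{-1}=\pm A$, where
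\[
A=b\begin{bmatrix}1&0\\1&1\end{bmatrix},\qquad A^j(x,y)=b^j(x,\,y+jx)\quad(j\in\Z).
\]

\begin{lemma}\label{th2.1}
Given finite nonempty sets $E_1,\dots,E_r\subset\Q^2$, one can compute $D\subset\Z^2$ with $\#D=\prod_i\#E_i$ and
\[
n^*(\mu_{M,D})=\omega(\cO),\qquad\text{where }\ \cO=\bigcup_{j\in\Z}\bigcup_{i=1}^rA^j\cZ(m_{E_i}).
\]
\end{lemma}

\begin{proof}
Since $A^*$ is expanding, we can choose $n_1,\dots,n_r\ge0$ successively so that the sum $E=\sum_iA^{*n_i}E_i$ is direct. Then $\cZ(m_E)=\bigcup_iA^{-n_i}\cZ(m_{E_i})$. Choose an integer $q\geq 1$ with $D=qV^*E\subset\Z^2$. Zero sets of masks are symmetric, so \eqref{eq2.1} gives $qV\cZ(\hat\mu_{M,D})=\bigcup_{j\ge1}A^j\cZ(m_E)$. This set is contained in $\cO$, and a high power of $A$ maps any given finite subset of $\cO$ into it.
\end{proof}

We need two known Diophantine results. The first is Liardet's theorem, which is the case of plane curves in \cite{La}. The second is a special case of the theorem of Schlickewei and Schmidt \cite[Theorem 1]{SS}.

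\begin{lemma}\label{th2.2}
Let $\Gamma\subset\C^\times$ be a group of finite rank. If the zero set of $F\in\C[X^{\pm1},Y^{\pm1}]$ in $(\C^\times)^2$ contains no translate of a one-dimensional subtorus, then $F$ has finitely many zeros in $\Gamma^2$.
\end{lemma}

\begin{lemma}\label{th2.3}
Let $F_0,\dots,F_3\in\Q[j_1,j_2,j_3]$ have degree at most $2$. The number of solutions in $\Z^3$ of
$F_0+F_1b^{j_1}+F_2b^{j_2}+F_3b^{j_3}=0$
for which no proper nonempty subsum vanishes is bounded by an absolute constant.
\end{lemma}

All our digit sets will be built from rational linear images of the following three.

\begin{pro}\label{th2.4}
There are finite sets $E_1,E_2,E_3\subset\Z^2$ and symmetric sets $\cG,\cB,\cB'\subset\R$, each a finite union of cosets of $\Z$, with $\cG,\cB\ne\emptyset$, such that
\[
\cZ(m_{E_1})=\R\times\cG,\qquad \cZ(m_{E_2})=\cB\times\R,
\]
\[
\cZ_0:=\cZ(m_{E_3})=\big(\cB\times(\tfrac1p\Z\setminus\Z)\big)\cup\cZ',\qquad \cZ'\subset\cB'\times\Q .
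\]
The set $\cZ_0$ is invariant under a change of sign in either coordinate. With $W=\operatorname{span}_\Q(\{1\}\cup\cG)$ and $\cX=\cB\cup\cB'$, the following hold.
\begin{enumerate}
\item[(i)] $\cG\cap\Q=\emptyset$, and $\cG$ consists of at most six cosets of $\Z$.
\item[(ii)] $\cX\cap W=\emptyset$ and $\cB\cap\cB'=\emptyset$.
\item[(iii)] If $\beta\in\cB$, $\xi\in\cX$, $j\in\Z$ and $b^j\xi-\beta\in\Q$, then $j=0$ and $\xi\in\cB$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $E_1=\{0\}\times\{0,\pm2,\pm3\}$ and $E_2=\{0,\pm1,\pm5\}\times\{0\}$. For $s=2\cos2\pi t$ we have
\begin{align*}
1+2\cos4\pi t+2\cos6\pi t&=h_3(s):=s^3+s^2-3s-1,\\
1+2\cos2\pi t+2\cos10\pi t&=h_5(s):=s^5-5s^3+6s+1 .
\end{align*}
Let $\cG$ and $\cB$ be the sets of $t$ at which these functions vanish. Both are nonempty, since $h_3$ and $h_5$ change sign on $[-2,2]$.

The cubic $h_3$ is irreducible and has a root in $(-3,-2)$. For rational $t$, all conjugates of $2\cos2\pi t$ lie in $[-2,2]$. This proves (i).

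For every integer $\varepsilon$, the polynomial $h_5+2\varepsilon$ reduces modulo $2$ to the irreducible polynomial $s^5+s^3+1$. It is therefore irreducible, and its roots have trace $0$. If $t$ is rational and $2\cos2\pi t$ has degree $5$, then $t$ has denominator $11$ or $22$, and the trace is $\pm1$. Hence
\begin{equation}\label{eq2.2}
h_5(2\cos2\pi t)+2\varepsilon\ne0\qquad(t\in\Q,\ \varepsilon\in\Z).
\end{equation}
In particular $\cB\cap\Q=\emptyset$.

The numbers $e(\gamma)$, $\gamma\in\cG$, generate a field $\mathbb K$ whose degree divides $3!\cdot2^3$. Suppose that $\beta\in\cB\cap W$. Then $e(n\beta)\in\mathbb K$ for some $n\ge1$. The algebraic integer $2\cos2\pi n\beta$ lies in $\mathbb K$ and in the quintic field $\Q(2\cos2\pi\beta)$, so it is a rational integer. This makes $\beta$ rational, a contradiction. Thus $\cB\cap W=\emptyset$.

For $\beta\in\cB$, the number $e(\beta)$ has degree $10$ and is a root of $X^5h_5(X+X^{-1})$. These numbers are conjugate and are not roots of unity, so they have the same positive Weil height. Comparing heights proves (iii) for $\xi\in\cB$.

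For an integer $\nu>5$, let $E_3=E_2\cup(\{\pm\nu\}\times\{0,\dots,p-1\})$. Up to a constant factor, its mask is
\[
h_5(2\cos2\pi x)+2\cos(2\pi\nu x)\,\sigma(y),\qquad \sigma(y)=\sum_{i=0}^{p-1}e(iy).
\]
It is even in $x$, which gives the symmetry of $\cZ_0$. At a zero we have $\cos2\pi\nu x\ne0$ by \eqref{eq2.2}, so $\sigma(y)$ is real. Since $\overline{\sigma(y)}=e((1-p)y)\sigma(y)$, either $\sigma(y)=0$ or $(p-1)y\in\Z$. The first case gives the zeros $\cB\times(\frac1p\Z\setminus\Z)$. In the second case $\sigma(y)\in\{1,p\}$, and $x$ belongs to
\[
\cB'=\{x:\ h_5(2\cos2\pi x)+2\varepsilon\cos2\pi\nu x=0\text{ for }\varepsilon=1\text{ or }p\}.
\]

It remains to choose $\nu$ so that $\cB'$ misses $W'=\operatorname{span}_\Q(W\cup\cB)$. The group $\Gamma=e(W')$ has finite rank. The curve $h_5(X+X^{-1})+\varepsilon(Y+Y^{-1})=0$ contains no translate of a subtorus of dimension one. Indeed, after a substitution $X=X_0t^r$, $Y=Y_0t^{r'}$ with $r\ne0$, five distinct powers of $t$ cannot be cancelled by two, and for $r=0$ the terms $t^{\pm r'}$ survive. By Lemma \ref{th2.2}, the two curves with $\varepsilon\in\{1,p\}$ have finitely many points $(X,Y)$ in $\Gamma^2$. Take $\nu$ to be a large common multiple of the orders of those $X$ which are roots of unity. For such an $X$, the point $(X,X^\nu)=(X,1)$ is on neither curve, by \eqref{eq2.2}. For each of the other points, $X^\nu\ne Y$ when $\nu$ is large. Hence $\cB'\cap W'=\emptyset$, which completes (ii) and (iii).
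\end{proof}

By (i), we can fix a $\Q$-linear map $\varphi:W\to\Q$ with $\varphi(1)=0$ that does not vanish on $\cG$. Then $G=\varphi(\cG)$ is a finite symmetric subset of $\Q\setminus\{0\}$. Two points of $\R^2$ form a \emph{slanted} pair if their difference lies in $\bigcup_jA^j(\R\times\cG)$. Equivalently, the difference $(x,y)$ satisfies
\begin{equation}\label{eq2.3}
y-jx=b^j\gamma\qquad\text{for some }j\in\Z,\ \gamma\in\cG .
\end{equation}
We show that slanted pairs alone do not form large cliques.

\begin{lemma}\label{th2.5}
Suppose that $\Sigma\subset(0,\infty)$ has at most $r$ elements in each interval $[t,2t]$, where $r\geq1$. Then a finite subset of $\R$ whose positive differences lie in $\Sigma$ has at most $2r$ points.
\end{lemma}

\begin{proof}
If its diameter is $2t>0$, every point is at a distance in $[t,2t]$ from one of the two extreme points.
\end{proof}

\begin{pro}\label{th2.6}
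There is a constant $R_0$ such that every subset of $\R^2$ in which all pairs are slanted has at most $R_0$ points.
\end{pro}

\begin{proof}
Extend $\varphi$ to a $\Q$-linear map $\R\to\Q$, and attach to a point $(x,y)$ the function $f(t)=\varphi(y)-t\varphi(x)$. We obtain a family of distinct rational affine functions, any two of which satisfy $f(j)-f'(j)\in b^jG$ for some $j\in\Z$.

Consider first a subfamily whose members take the same value at an integer $j_0$. The slopes of two members differ by $g\,b^{j_0}b^i/i$ for some $g\in G$ and some integer $i\ne0$. The numbers $b^i/|i|$ meet each interval $[t,2t]$ a bounded number of times. By Lemma \ref{th2.5}, the subfamily has bounded size.

Now fix $2\#G+1$ members of the family. For any other member $f$, there are three fixed members $f_1,f_2,f_3$, one element $g\in G$, and integers $j_1,j_2,j_3$ such that
\[
f(j_i)=f_i(j_i)+g\,b^{j_i}\qquad(i=1,2,3).
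\]
It suffices to bound the number of $f$ for given $f_1,f_2,f_3,g$. If $j_1=j_2$, then $j_1$ is the unique point where $f_1=f_2$, and the value $f(j_1)$ is prescribed. The preceding paragraph bounds the number of these $f$. The other coincidences are treated in the same way.

Suppose that $j_1,j_2,j_3$ are distinct. They determine $f$. Since $f$ is affine, $T_0+T_1+T_2+T_3=0$, where
\[
T_1=g(j_2-j_3)b^{j_1},\quad T_2=g(j_3-j_1)b^{j_2},\quad T_3=g(j_1-j_2)b^{j_3},
\]
and $T_0=(j_2-j_3)f_1(j_1)+(j_3-j_1)f_2(j_2)+(j_1-j_2)f_3(j_3)$. Lemma \ref{th2.3} bounds the solutions without a vanishing subsum. The terms $T_1,T_2,T_3$ are nonzero. So is their sum $-T_0$, by the strict convexity of $b^t$. Up to a permutation, the only remaining case is
\[
T_1+T_2=0=T_3+T_0,\qquad i:=j_1-j_2>0 .
\]
The first equation says that $(b^i-1)(j_2-j_3)=i$. It forces $b=2$ and $i=j_2-j_3=1$. The second then equates $2^{j_3}$ with a polynomial in $j_3$ of degree at most $2$. By Rolle's theorem it has at most three solutions.
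\end{proof}

Finally we translate Diophantine equations into configurations of lines.

\begin{de}\label{de2.7}
A \emph{diagram} is a finite set of \emph{nodes}, together with a family of \emph{rows}, each consisting of two or three nodes. A node $a$ has an \emph{abscissa} $\ell_a\in\Q$, an \emph{offset} $s_a\in\Q$ and a \emph{block} $B(a)$. The abscissae are distinct, and one block $B_0$ is distinguished. A \emph{realization} assigns a \emph{height} $Y_B\in\Q$ to each block, with $Y_{B_0}=0$, so that for each row the points
\[
\mathbf p_a=(\ell_a,\ Y_{B(a)}+s_a)
\]
of that row lie on a line with integer slope. Given a realization and vectors $(n_a,w_a)\in\Q^2$, the \emph{error} of two nodes $a,c$ in a row of slope $j$ is $w_a-w_c-j(n_a-n_c)$.
\end{de}

\begin{pro}\label{th2.8}
Let $S$ be recursively enumerable. There is a diagram depending on two positive integers $N,\Theta$ only through the offsets $-N$ and $-\Theta$ of two of its nodes. It contains finitely many disjoint subdiagrams, called \emph{frames}, each with two marked nodes $O,O'$ of block $B_0$ and offset $0$. There is also an integer $K\ge1$, independent of $N$ and $\Theta$, such that the following hold when $p\mid\Theta$.
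\begin{enumerate}
\item[(i)] If $N\in S$, there are a realization and vectors $(n_a,w_a)\in\frac1K\Z^2$ such that all errors vanish, and $w_O=0$ and $w_{O'}\in-1+p\Z$ in every frame.
\item[(ii)] Let $Q,\kappa$ be positive integers, and let $\Theta$ be sufficiently large, independently of $N$. If $N\notin S$, then every realization has a frame with this property: whenever rational vectors $(n_a,w_a)$ have errors in $Q^{-1}b^j\Z$ on each row of slope $j$, we have $\ord_p(w_{O'}-w_O)>\ord_p\kappa$.
\end{enumerate}
\end{pro}

\begin{proof}
By Matiyasevich's theorem \cite{Ma}, $S$ is Diophantine. After introducing new unknowns, we obtain a finite system in $v_1,\dots,v_r$ which has an integer solution with $v_1=N$ exactly when $N\in S$. Each equation is either linear with integer coefficients or of the form $\alpha_1\alpha_2=\alpha_3$, where the $\alpha_i$ are among the unknowns. We add an unknown $v_0$, and take one block for each $v_i$, whose height represents $v_i$.

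\emph{Linear equations.} Take a row of three new nodes in blocks $B,B',B''$, with abscissae $0,1,\theta$ and offsets $0,0,s$, where $\theta\in\Q\setminus\{0,1\}$. Collinearity says that
\[
Y_{B''}+s=(1-\theta)Y_B+\theta Y_{B'} .
\]
Taking $B=B_0$, $\theta=\frac12$, $B=B'=B_0$ and $B=B'$ respectively, we get rational multiples, averages, constants and equalities. With auxiliary blocks, we can therefore give a block any prescribed rational affine function of the $v_i$ as its height, and we can impose any linear equation. We impose the linear equations of the system. We also impose $v_1=N$ and $v_0=\Theta$, each by a single row with $B=B'=B_0$.

\emph{Frames.} For each equation $\alpha_1\alpha_2=\alpha_3$ we build six frames, one for each of the forms $J=v_0\pm100p\,\alpha_i$. Consider the lines
\[
L_1:\ y=1+\alpha_3+(J+\alpha_1)x,\qquad L_2:\ y=1+\alpha_2+(J+1)x,\qquad L_3:\ y=1+Jx .
\]
The lines $L_2$ and $L_3$ cross at $\mathbf p_*=(-\alpha_2,\,1-J\alpha_2)$, and $L_1$ passes through this point exactly when $\alpha_1\alpha_2=\alpha_3$. A frame has eight new nodes, all of offset $0$. The nodes $O,O'$ belong to $B_0$ and have abscissae $-1,-2$. For $i=1,2,3$, the nodes $P_i,P_i'$ have abscissae $i,i+3$, and belong to blocks whose heights place them on $L_i$. The thirteen rows are
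\[
OP_i,\quad O'P_i',\quad P_iP_i'\quad(i=1,2,3),\qquad P_iP_{i+1},\quad P_i'P_{i+1}'\quad(i=1,2).
\]

\emph{Integrality.} Translate the three-node rows and the frames horizontally by integers so that all abscissae are distinct. For integer values of the $v_i$, $N$ and $\Theta$, all slopes lie in $\frac1K\Z$ for a fixed $K$. Divide all abscissae by $K$, which multiplies the slopes by $K$. Finally, for each $v_i$ add a row of two new nodes of offset $0$, one in $B_0$ and one in the block of $v_i$, with new abscissae differing by $1$. The realizations now correspond exactly to the integer vectors $(v_i)$ which satisfy the linear equations, $v_1=N$ and $v_0=\Theta$.

(i) Use a solution of the whole system. In each frame put $(n_a,w_a)=\mathbf p_a-\mathbf p_*$ for $a\in\{O',P_1',P_2',P_3'\}$, where $\mathbf p_*$ is taken in the new coordinates. Give all other nodes the vector $0$. All errors vanish, because $\mathbf p_*$ lies on each $L_i$. Moreover $w_{O'}=-1+J\alpha_2$, and $p\mid J$.

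(ii) Assume that $\Theta\ge100$ and $N\notin S$. In any realization some equation $\alpha_1\alpha_2=\alpha_3$ fails. Take its frame with $J=\Theta+100p\max_i|\alpha_i|$, and put $H=\max(1,|\alpha_1|,|\alpha_2|,|\alpha_3|)\le J/100$.

In the original coordinates, a node $P_i$ or $P_i'$ with abscissa $x$ has height within $8H$ of $Jx$. So the seven rows avoiding $O,O'$ have slopes within $16H$ of $J$. The other six have slopes within $4H$ of $\rho J$, for numbers $\rho\in[\frac12,\frac34]$. Thus the four triangles $OP_iP_{i+1}$ and $O'P_i'P_{i+1}'$ are nondegenerate. In the new coordinates all thirteen slopes lie in $[J/4,\,2KJ]$.

Suppose for the moment that all thirteen errors vanish. On a nondegenerate triangle this forces $(n_a,w_a)=\rho\,\mathbf p_a+\mathbf t$ for some $\rho\in\Q$ and $\mathbf t\in\Q^2$. Two triangles with a common side have the same $\rho$ and $\mathbf t$. We get one pair $(\rho,\mathbf t)$ on $\{O,P_1,P_2,P_3\}$ and one pair $(\rho',\mathbf t')$ on $\{O',P_1',P_2',P_3'\}$. The row $P_iP_i'$ says that $(\rho'-\rho)\mathbf p_{P_i'}+\mathbf t'-\mathbf t$ is parallel to $L_i$. If $\rho'\ne\rho$, the point $(\mathbf t-\mathbf t')/(\rho'-\rho)$ lies on all three lines, which is impossible. Hence $\rho'=\rho$. Since $L_2$ and $L_3$ are not parallel, $\mathbf t'=\mathbf t$. It follows that $w_{O'}=w_O$.

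Thus the linear form $w_{O'}-w_O$ is a rational combination of the thirteen error forms, whose coefficients are integers of modulus at most $2KJ$. By Cramer's rule, there is a nonzero integer $d$ with $|d|\le13!\,(2KJ)^{13}$ such that $d(w_{O'}-w_O)$ is an integer combination of them. Under the hypothesis of (ii),
\[
\ord_p(w_{O'}-w_O)\ge\frac J4-\ord_pQ-\log_p\big(13!\,(2KJ)^{13}\big).
\]
Since $J\ge\Theta$, the right side exceeds $\ord_p\kappa$ when $\Theta$ is large.
\end{proof}

\section{\bf The proofs of the main theorems}

We first construct a set $\cO_N$ of the form required by Lemma \ref{th2.1}, and describe its largest cliques. Theorems \ref{th1.3} and \ref{th1.1} then follow from Proposition \ref{th2.8}. Theorem \ref{th1.4} is proved last.

Fix $S$ and its diagram. We enlarge the set of nodes to a set of \emph{vertices} as follows.
\begin{itemize}
\item For each row add two \emph{centers}, each in a new block and with offset $0$.
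\item For each frame add a \emph{probe}, in $B_0$ and with offset $0$.
\item Add new blocks until there are more than $2R_0$ of them. Then add $m$ \emph{fillers} to every block.
\end{itemize}
We now regard a block as the set of its vertices. The added vertices are called \emph{free}, and their abscissae $\ell_a\in\Q$ will be chosen below. A filler has offset $s_a=\ell_a^2$. In each block we give the fillers the numbers $t_a=1,\dots,m$, and we put $t_a=0$ for all other vertices. Let $k$ be the number of vertices. The parameters will be fixed in the order: $m$, the free abscissae, an integer $\kappa$, and $\Theta$. None of them depends on $N$.

Fix a $\Q$-linear projection $t\mapsto\bar t$ of $\R$ with kernel $\Q$, and put
\[
U=\{b^j\bar\xi:\ j\in\Z,\ \xi\in\cX\}.
\]
This is a symmetric finite union of geometric progressions, and $0\notin U$. Let $X_a$ be a variable if $a$ is free, and the constant $\ell_a$ if $a$ is a node.

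\begin{lemma}\label{th3.1}
For any $m$, the free abscissae can be chosen in $\Q$ so that the following hold.
\begin{enumerate}
\item[(G1)] If a sum of at most three affine forms $u(X_a-X_c)$, with $u\in U$, vanishes at $X=\ell$, then it vanishes identically.
\item[(G2)] Let $a,a'$ be two nodes of a row with centers $z,z'$. Let $\mathbf j\in\Z^4$ satisfy $\sum_{i=1}^4g_ib^{j_i}=0$ for some $g_i\in G$. If
\[
\Psi_{\mathbf j}=j_1(X_z-\ell_a)+j_2(\ell_{a'}-X_z)+j_3(X_{z'}-\ell_{a'})+j_4(\ell_a-X_{z'})
\]
vanishes at $X=\ell$, then $j_1=j_2=j_3=j_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\Psi_{\mathbf j}$ is identically zero only if the $j_i$ are equal. So we must avoid the zero sets of countably many nonzero affine forms. It suffices to show that these forms have countable closure in the projective space of affine forms. The zero sets then lie in a closed set of measure zero, whose complement contains a rational point.

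Consider a sequence of nonzero forms from (G1). After passing to a subsequence, it is $\sum_ib^{j_i}f_i$ with fixed forms $f_i$, and each $j_i-j_{i'}$ is constant or tends to $\pm\infty$. Group the terms whose exponents differ by constants, and discard the groups with sum zero. The highest remaining group dominates, so the projective limit is again represented by a form from (G1).

In (G2), the two largest $j_i$ differ by a bounded amount, as one sees from absolute values. The same holds for the two smallest, by $p$-adic absolute values. Hence $\Psi_{\mathbf j}=i\Psi_{\mathbf e}+\Psi_{\mathbf r}$, where $i\in\Z$, the vector $\mathbf e\in\{0,1\}^4$ is not constant, and $\mathbf r$ belongs to a fixed finite set. The only new limit points are the classes of the $\Psi_{\mathbf e}$.
\end{proof}

By (G1), all abscissae are distinct. For distinct vertices $a,c$, put $\delta=\ell_a-\ell_c$ and define $\cZ_{ac}=\cZ_{ca}\subset\R^2$ as follows.
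\begin{enumerate}
\item[(a)] If $a,c$ are in the same block and one of them is a filler, then
\[
\cZ_{ac}=L_{ac}\cZ_0,\qquad L_{ac}=\begin{bmatrix}\delta&0\\ s_a-s_c&t_a-t_c\end{bmatrix}.
\]
\item[(b)] If $a$ is the probe of a frame, then $\cZ_{ac}=\operatorname{diag}(\delta,p\kappa)\cZ_0$ when $c$ is the node $O$ of that frame, and $\cZ_{ac}=\operatorname{diag}(\delta,p^2\kappa)\cZ_0$ when $c$ is its node $O'$.
\item[(c)] If $a$ is a center and $c$ is a node of its row, then $\cZ_{ac}=\emptyset$.
\item[(d)] For all other pairs, $\cZ_{ac}=\delta\cB\times\R$.
\end{enumerate}
Set
\[
\cO_N=\bigcup_{j\in\Z}A^j\Big((\R\times\cG)\cup\bigcup_{a\ne c}\cZ_{ac}\Big).
\]
Each nonempty $\cZ_{ac}$ is the zero set of the mask of an invertible rational linear image of $E_2$ or $E_3$. Note also that $A\cO_N=\cO_N$ and $\cO_N\cap\Q^2=\emptyset$. From now on, clique means $\cO_N$-clique.

Write $\lambda=(x(\lambda),y(\lambda))$. Call a pair $\lambda,\lambda'$ \emph{labelled} if $\lambda-\lambda'\in A^j\cZ_{ac}$ for some $j,a,c$. In that case
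\begin{equation}\label{eq3.1}
\lambda-\lambda'=A^j\big((\ell_a-\ell_c)\xi,\ *\big)\in A^j\cZ_{ac},\qquad \xi\in\cX,
\end{equation}
and we put
\[
\Phi(\lambda,\lambda')=u(X_a-X_c),\qquad u=b^j\bar\xi .
\]
The value of this form at $\ell$ is $\bar x(\lambda)-\bar x(\lambda')$, which is nonzero. By (G1), the form is well defined, and
\begin{equation}\label{eq3.2}
\Phi(\lambda,\lambda')+\Phi(\lambda',\lambda'')=\Phi(\lambda,\lambda'')
\end{equation}
whenever all three pairs are labelled. If $a$ or $c$ is free, the form determines $(a,c,u)$ up to the exchange $(c,a,-u)$. In a clique, every pair that is not labelled is slanted.

A \emph{core} is a set of $28$ points $\lambda_a$, indexed by fillers of one block, in which all pairs are labelled and
\begin{equation}\label{eq3.3}
\Phi(\lambda_a,\lambda_c)=u(X_a-X_c),\qquad \lambda_a\equiv\lambda_*+u(\ell_a,\ \ell_a^2+j\ell_a)\pmod{\Q^2}
\end{equation}
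for some $u\in U$, $j\in\Z$ and $\lambda_*\in\R^2$.

\begin{lemma}\label{th3.2}
{\rm(i)} There is a constant $R_1$, independent of $m$ and of the later parameters, such that every clique with at least $R_1$ points contains a core.

{\rm(ii)} Any point of $\R^2$ is slanted to at most $24$ points of a core.
\end{lemma}

\begin{proof}
(i) In this proof, ``bounded'' and ``large'' are understood independently of $m$ and of the later parameters. Color a labelled pair by the number $0$, $1$ or $2$ of variables in $\Phi$, and give the other pairs a fourth color. By Ramsey's theorem, a large clique has a large monochromatic subset. Proposition \ref{th2.6} excludes the fourth color.

In color $0$, the differences of the numbers $\bar x$ lie in the sets $(\ell_a-\ell_c)U$, with $a,c$ nodes. In color $1$, \eqref{eq3.2} shows that all pairs involve the same variable $X_a$, so the differences lie in the sets $(\ell_a-\ell_c)U$, with $c$ a node. In both cases they lie in a bounded number of geometric progressions of ratio $b$, and Lemma \ref{th2.5} bounds the size of the set. So the color is $2$.

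Fix a point $\lambda_0$ of the subset. For any other point $\lambda$, the form $\Phi(\lambda,\lambda_0)$ involves a pair of variables. By \eqref{eq3.2} and Lemma \ref{th2.5}, boundedly many $\lambda$ involve the same pair. We can therefore keep a large set of points with distinct pairs. The difference of two of these forms has exactly two variables, so any two pairs share a variable, and it cancels. Four or more distinct pairs that meet pairwise have a common element $X_c$. Hence $\Phi(\lambda,\lambda_0)=u(X_{a(\lambda)}-X_c)$, with a common $u$ and distinct free vertices $a(\lambda)$.

The numbers of blocks, centers and probes are bounded. So a large number of the $a(\lambda)$ are fillers of one block. By rule (a), the difference of two such points, indexed by $a$ and $a'$, is $A^jL_{aa'}(\xi,\eta)$ with $b^j\bar\xi=u$ and $\eta\in\Q$. Modulo $\Q^2$ it equals
\[
u\big(\ell_a-\ell_{a'},\ \ell_a^2-\ell_{a'}^2+j(\ell_a-\ell_{a'})\big).
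\]
At most $\#(\cX/\Z)$ values of $j$ occur. Another application of Ramsey's theorem makes $j$ constant on $28$ points, which form a core.

(ii) Write the point as $\lambda_*+(x,y)$. If it is slanted to $\lambda_a$, then
\[
y-ix-u\big(\ell_a^2+(j-i)\ell_a\big)\equiv b^i\gamma\pmod\Q
\]
for some $i\in\Z$ and $\gamma\in\cG$. As $u\notin W$, we can extend $\varphi$ to $\R$ with $\varphi(u)=0$. Then $\varphi(y)-i\varphi(x)=b^i\varphi(\gamma)$. By strict convexity, each of the at most six classes of $\gamma$ modulo $\Z$ allows at most two values of $i$. Given $i$ and the class of $\gamma$, the rational number $\ell_a^2+(j-i)\ell_a$ is determined, since $u$ is irrational. This leaves at most two values of $a$.
\end{proof}

Now fix $m\ge R_1$, at least as large as the number of vertices that are not fillers. Then fix the free abscissae by Lemma \ref{th3.1}.

\begin{pro}\label{th3.3}
Every clique has at most $k$ points. A clique with $k$ points can be moved, by a power of $A$ and a translation, to a family $\{\lambda_a\}$ indexed by the vertices with the following properties.
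\begin{enumerate}
\item[(i)] There are $\beta\in\cB$ and real numbers $\eta_B$, with $\eta_{B_0}=0$, such that
\[
\lambda_a\equiv(\ell_a\beta,\ \eta_{B(a)}+s_a\beta)\pmod{\Q^2}.
\]
\item[(ii)] If $a$ is free and the pair $\lambda_a,\lambda_c$ is labelled, then $\lambda_a-\lambda_c\in\cZ_{ac}$ and $x(\lambda_a)-x(\lambda_c)\in(\ell_a-\ell_c)\cB$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\Lambda$ be a clique with at least $k$ points. It contains a core \eqref{eq3.3}, and we translate so that $\lambda_*=0$. Let $\lambda\in\Lambda$ lie outside the core. By Lemma \ref{th3.2}(ii), it forms labelled pairs with at least four core points $\lambda_a$. By \eqref{eq3.2}, the form $\Xi=\Phi(\lambda,\lambda_a)+uX_a$ is the same for all of them. It has at most three variables, so one of these $X_a$ does not occur in it. For this $a$, the variable $X_a$ has coefficient $-u$ in $\Phi(\lambda,\lambda_a)$. Hence $\Phi(\lambda,\lambda_a)=u(X_c-X_a)$ for a vertex $c$, and $\bar x(\lambda)=u\ell_c$. Thus every $\lambda\in\Lambda$ has a \emph{position}, namely the unique vertex $c$ with $\bar x(\lambda)=u\ell_c$.

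Two points with the same position are not labelled, so each position carries at most $R_0$ points. If a labelled pair has positions $a,c$, then its form is $u(X_a-X_c)$ by (G1). Consequently,
\begin{equation}\label{eq3.4}
\text{if $a$ is free, the pair satisfies \eqref{eq3.1} with these $a,c$ and with } b^j\bar\xi=u .
\end{equation}

Suppose that $u$ is not of the form $b^j\bar\beta$ with $\beta\in\cB$. By \eqref{eq3.4} and rule (d), a point whose position is outside the block of the core is slanted to the whole core. This contradicts Lemma \ref{th3.2}(ii). So all positions lie in one block, and $\#\Lambda\le2mR_0<k$, a contradiction. After applying a power of $A$, we may therefore assume that $u=\bar\beta$ with $\beta\in\cB$. By Proposition \ref{th2.4}(iii), we then always have $j=0$ and $\xi\in\cB$ in \eqref{eq3.4}.

For a block $B$, let $\Lambda_B$ be the set of points with position in $B$. If $\#\Lambda_B<R_1$, then $\#\Lambda_B<\#B$. Otherwise $\Lambda_B$ contains a core. Its forms involve only variables of fillers, so its points have fillers as positions. By \eqref{eq3.4} and rule (a), the quantity $\bar y(\lambda)-s_au$, where $a$ is the position of $\lambda$, is constant on this core. Every other point of $\Lambda_B$ forms a labelled pair with a point of the core. So the quantity has one value $\eta_B$ on all of $\Lambda_B$. Two points of $\Lambda_B$ with the same position would now differ by a rational vector, which is impossible. Hence $\#\Lambda_B\le\#B$.

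Summing over the blocks gives $\#\Lambda=k$, with each position occupied once. A vertical translation makes $\eta_{B_0}=0$. This proves (i), and (ii) follows from \eqref{eq3.4}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th1.3}]
We first fix the remaining parameters. Choose a positive integer $\kappa$ such that
\begin{equation}\label{eq3.5}
\frac\kappa K\in(\ell_a-\ell_c)\Z\quad(a\ne c),\qquad \frac\kappa K\Z^2\subset L_{ac}\Z^2\quad\text{for the pairs in (a).}
\end{equation}
The offsets $-N$ and $-\Theta$ are integers, so $\kappa$ can be chosen independently of them. Fix a $\Q$-linear map $\pi:\R\to\Q$ with $\pi(1)=1$, and a positive integer $Q$ with $\pi(\cG)\subset Q^{-1}\Z$. Finally choose a multiple $\Theta$ of $p$ as in Proposition \ref{th2.8}(ii).

Apart from $N$, the definition of $\cO_N$ uses only a fixed finite list of rational numbers. By Lemma \ref{th2.1}, we can compute digit sets $D_N$, of cardinality independent of $N$, with $n^*(\mu_{M,D_N})=\omega(\cO_N)$. By Proposition \ref{th3.3}, this number is at most $k$.

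\medskip
\emph{Step 1: if $N\in S$, there is a clique with $k$ points.}
Take the realization and the vectors $(n_a,w_a)$ of Proposition \ref{th2.8}(i), and extend the vectors to all vertices. A center receives the vector of a node in its row. The probe of a frame receives $(0,w_{O'}+p)$. Fillers receive $0$. All these vectors lie in $\frac1K\Z^2$.

Fix $\beta\in\cB$ and $\gamma\in\cG$. Let $B$ be the block of a center $z$ whose row has slope $j$. Choose $Y_B$ so that $(\ell_z,Y_B)$ lies on the line of that row, and put $\gamma_B=b^j\gamma$. For all other blocks put $\gamma_B=0$, and let $Y_B=0$ if it is still undefined. Define
\[
\lambda_a=\beta\,(\ell_a,\ Y_{B(a)}+s_a)+\Big(0,\ \gamma_{B(a)}+\frac{t_a}p\Big)+\kappa\,(n_a,w_a).
\]
We check the four kinds of pairs, writing $\delta=\ell_a-\ell_c$.

For (a), \eqref{eq3.5} gives $\lambda_a-\lambda_c\in L_{ac}\big((\beta,\frac1p)+\Z^2\big)\subset\cZ_{ac}$.

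For (b) and (d), \eqref{eq3.5} gives $x(\lambda_a)-x(\lambda_c)\in\delta(\beta+\Z)$, which settles (d). If $a$ is a probe, then
\[
y(\lambda_a)-y(\lambda_O)=\kappa(w_{O'}+p)\in p\kappa(\tfrac1p\Z\setminus\Z),\qquad y(\lambda_a)-y(\lambda_{O'})=p\kappa=p^2\kappa\cdot\tfrac1p ,
\]
which settles (b).

For (c), the errors vanish, so the difference $(x,y)=\lambda_a-\lambda_c$ satisfies $y-jx=b^j\gamma$. The pair is slanted.

Thus $\{\lambda_a\}$ is a clique with $k$ points.

\medskip
\emph{Step 2: for every $N$ there is a clique with $k-1$ points.}
Let $a_*$ be the node with offset $-N$. The sets $\cZ_{ac}$ with $a,c\ne a_*$ do not depend on $N$. Take the clique of Step 1 for any element of $S$, and delete $\lambda_{a_*}$.

\medskip
\emph{Step 3: if there is a clique with $k$ points, then $N\in S$.}
Normalize the clique as in Proposition \ref{th3.3}. Let $a,a'$ be nodes of a row with centers $z,z'$. By Proposition \ref{th3.3}(ii) and rule (c), the four differences
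\[
\lambda_z-\lambda_a,\qquad \lambda_{a'}-\lambda_z,\qquad \lambda_{z'}-\lambda_{a'},\qquad \lambda_a-\lambda_{z'}
\]
come from slanted pairs. Call them $(x_i,y_i)$, with $y_i-j_ix_i=b^{j_i}\gamma_i$ and $\gamma_i\in\cG$. Since $\sum_iy_i=0$, Proposition \ref{th3.3}(i) gives
\[
\sum_{i=1}^4b^{j_i}\gamma_i=-\sum_{i=1}^4j_ix_i\equiv-\beta\,\Psi_{\mathbf j}(\ell)\pmod\Q .
\]
The left side lies in $W$, and $\beta\notin W$. Therefore $\Psi_{\mathbf j}(\ell)=0$, the left side is rational, and $\sum_ib^{j_i}\varphi(\gamma_i)=0$. By (G2), the four exponents are equal. Letting $a,a'$ vary, we get one exponent $j$ for the whole row, and
\begin{equation}\label{eq3.6}
y(\lambda_{a'})-y(\lambda_a)-j\big(x(\lambda_{a'})-x(\lambda_a)\big)\in b^j(\cG+\cG).
\end{equation}

Choose a $\Q$-linear map $\psi:\R\to\Q$ with $\psi(W)=0$ and $\psi(\beta)=1$. Applying $\psi$ to \eqref{eq3.6} shows that the heights $Y_B=\psi(\eta_B)$ form a realization of the diagram, in which the row has slope $j$. Applying $\pi$ instead shows that the vectors
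\[
(n_a,w_a)=\big(\pi(x(\lambda_a)),\ \pi(y(\lambda_a))\big)
\]
have errors in $Q^{-1}b^j\Z$ on each row of slope $j$.

Now take any frame, with probe $a$, and let $c\in\{O,O'\}$. We have $\lambda_a-\lambda_c\equiv((\ell_a-\ell_c)\beta,0)$ modulo $\Q^2$. Such a vector does not satisfy \eqref{eq2.3}, because $\beta\notin W$ and $\cG\cap\Q=\emptyset$. So the pair is labelled. By Proposition \ref{th3.3}(ii), rule (b) and $\cB\cap\cB'=\emptyset$,
\[
y(\lambda_a)-y(\lambda_O)\in\kappa(\Z\setminus p\Z),\qquad y(\lambda_a)-y(\lambda_{O'})\in p\kappa(\Z\setminus p\Z).
\]
Hence $\ord_p(w_{O'}-w_O)=\ord_p\kappa$ in every frame. By Proposition \ref{th2.8}(ii), $N\in S$.

The three steps prove the theorem.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th1.1}]
Apply Theorem \ref{th1.3} to a recursively enumerable set $S$ that is not decidable. An algorithm for the stated problem, run on $D_N$, would decide whether $N\in S$.
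\end{proof}

\begin{proof}[The proof of Theorem \ref{th1.4}]
Put $b=|M|$ and $Z=\cZ(m_D)\cap[0,1)$. We may assume that $Z\ne\emptyset$, since otherwise $n^*=1$. The numbers $e(z)$, $z\in Z$, form a computable finite set of algebraic numbers. By Masser's bound for a basis of multiplicative relations \cite{Mas}, we can compute the rational linear relations among $1$ and the elements of $Z$. Thus we can write
\[
z=\frac1q\Big(n_0(z)+\sum_{i=1}^rn_i(z)\theta_i\Big),\qquad n_i(z)\in\Z,\quad|n_i(z)|\le H,
\]
where $1,\theta_1,\dots,\theta_r$ are linearly independent over $\Q$.

By \cite[Theorem 1.2]{WT}, $n^*(\mu_{M,D})$ is finite exactly when $\hat\mu_{M,D}$ has no integer zero, that is, when $Z\cap\Z[1/b]=\emptyset$. We can test this. In the finite case it suffices to decide, for each $k$, whether $n^*\ge k$.

By \eqref{eq2.1} and scaling, $n^*\ge k$ holds exactly when there are $\lambda_1,\dots,\lambda_k\in\R$ and, for each edge $f=(i<i')$ of the complete graph, $z_f\in Z$ and $j_f\in\Z$ with $\lambda_{i'}-\lambda_i\in b^{j_f}(z_f+\Z)$. For given $z_f,j_f$, such $\lambda_i$ exist if and only if every cycle $C$ satisfies
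\begin{equation}\label{eq3.7}
\sum_{f\in C}\pm b^{\,j_f-j(C)}z_f\in\Z,\qquad j(C)=\min_{f\in C}j_f ,
\end{equation}
with signs given by the orientation. Necessity is clear. For sufficiency, take a spanning tree maximizing $\sum j_f$, and solve $\lambda_{i'}-\lambda_i=b^{j_f}z_f$ on its edges. Each other edge has the least exponent on the cycle that it closes, so \eqref{eq3.7} gives its condition.

Condition \eqref{eq3.7} says that $\sum_{f\in C}\pm b^{\,j_f-j(C)}n_i(z_f)$ is zero for $i\ge1$, and is divisible by $q$ for $i=0$. Let $\rho$ be a period of the sequence $b^n\bmod q$, $n\ge q$. Choose an integer $g\ge q$ with $b^g>kH$. Suppose that two consecutive values among the exponents $j_f$ differ by at least $g+\rho$. In each of the equations, the terms below this gap and the terms above it must sum to zero separately. So lowering all exponents above the gap by $\rho$ preserves the equations. It also preserves the congruences. We may therefore assume that all gaps are less than $g+\rho$ and that the least exponent is $0$. This leaves a finite search.
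\end{proof}

\section{\bf Higher dimensions and an example}

We close by extending the result to higher dimensions, locating the exact complexity of the problem, and returning to the matrix \eqref{eq1.2}.

\begin{cor}\label{th4.1}
Theorems \ref{th1.1} and \ref{th1.3} hold, with digit sets in $\Z^n$, for every expanding $M\in M_n(\Z)$ that has a Jordan block of size at least two for an integer eigenvalue. In particular, the non-spectral problem is unsolvable in every dimension $n\ge2$.
\end{cor}

\begin{proof}
There is a rational $M$-invariant plane $\Pi$ on which $M$ is not diagonalizable. Identify $\Pi\cap\Z^n$ with $\Z^2$, and take the digits there. The measure is supported on $\Pi$, and the exponentials on $\R^n$ restrict to exactly the exponentials on $\Pi$.
\end{proof}

\begin{pro}\label{th4.2}
The set of triples $(M,D,k)$ with $n^*(\mu_{M,D})\ge k$ is recursively enumerable. It is complete among recursively enumerable sets, already for the matrix \eqref{eq1.2} and one value of $k$.
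\end{pro}

\begin{proof}
By \eqref{eq2.1}, $n^*\ge k$ holds exactly when there are $J\ge1$ and $\eta_1,\dots,\eta_k\in\R^n$ such that
\[
\prod_{j=0}^{J-1}m_D\big(M^{*j}(\eta_i-\eta_{i'})\big)=0\qquad(i\ne i').
\]
For fixed $J$, these are polynomial conditions on the sines and cosines of the coordinates of the $2\pi\eta_i$. Their solvability is decidable by Tarski's theorem \cite{Ta}. Completeness follows from Theorem \ref{th1.3}, applied to a complete set $S$.
\end{proof}

\begin{ex}\label{th4.3}
Let $M$ be the matrix \eqref{eq1.2}. For the Sierpinski digits $n^*=3$ \cite{Li1}, and for the digits of the last example in \cite{LDL}, $n^*=9$. If ZFC is consistent, there are also a digit set $D$ and an integer $k$ such that $n^*(\mu_{M,D})=k-1$, but ZFC does not prove $n^*(\mu_{M,D})<k$.

Indeed, apply Theorem \ref{th1.3} to an undecidable set $S$. By Proposition \ref{th4.2}, ZFC proves $n^*(\mu_{M,D_N})\ge k$ whenever this is true. By consistency, it proves $n^*(\mu_{M,D_N})<k$ only for $N\notin S$. If it did so for every $N\notin S$, a search through proofs would enumerate the complement of $S$, and $S$ would be decidable.
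\end{ex}

\begin{re}
The proof uses the Jordan block, which makes the level $j$ appear as a slope, and it uses masks with lines of zeros. It does not decide whether $n^*$ is computable for diagonalizable planar matrices, or for all planar masks with finitely many zeros modulo $\Z^2$.
\end{re}

\end{document}
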